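\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\mathrm{al}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}

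\title[Torsion that is not self-dual at large primes]{Abelian varieties over $\Q$ whose torsion is not self-dual at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Honigs, and Voight found, for each prime $\ell\leqslant 7$, infinitely many abelian surfaces $A$ over $\Q$ for which the Galois modules $A[\ell]$ and $A^\vee[\ell]$ are not isomorphic. Using quaternionic multiplication, we extend their theorem to all primes $\ell\leqslant 67$ and to $\ell=83,89,101,103$. Using curves in toric surfaces, we then treat every prime $\ell$: there are infinitely many examples over $\Q$, with geometric endomorphism ring $\Z$, in each dimension $g\geqslant C_\eps(\log\ell)^{3+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Let $A$ be an abelian variety over a field $K$ of characteristic zero, with dual $A^\vee$. Write $\rhobar_{A,n}$ for the representation of $\Gal_K=\Gal(K^{\al}\,|\,K)$ on $A[n]$. By the Weil pairing, $A^\vee[n]$ is the Cartier dual of $A[n]$. We call $A[n]$ \emph{self-dual} if $\rhobar_{A,n}\simeq\rhobar_{A^\vee,n}$. Self-duality of $A[n]$ passes to $A[\ell]$ for each prime $\ell\mid n$, so it suffices to look for failures at primes.

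If $A[\ell]$ is not self-dual, then $\ell$ divides the degree of every polarization of $A$. Howe \cite{Howe} constructed whole isogeny classes with the latter property in dimension $\ell-1$, for odd $\ell$. Frei--Honigs--Voight \cite[Theorem 1.2.1]{FHV} proved that for $\ell\leqslant7$ self-duality fails for infinitely many pairwise geometrically non-isogenous abelian surfaces over $\Q$. They glue two elliptic curves along rational points of order $\ell$, so their surfaces are not simple and their construction stops at $\ell=7$. We know of no published extension of this range.

\subsection{Results}

Our first result enlarges their set of four primes to a set of twenty-three.

\begin{thm}\label{thm:surfaces}
Let $n\in\Z_{>0}$ have a prime divisor $\ell$ with
\[ \ell\leqslant 67 \quad\text{or}\quad \ell\in\{83,89,101,103\}. \]
Then $\rhobar_{A,n}\not\simeq\rhobar_{A^\vee,n}$ for infinitely many pairwise geometrically non-isogenous abelian surfaces $A$ over $\Q$. If $\ell\equiv3\pmod 4$, these surfaces can be taken to be geometrically simple.
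\end{thm}

For odd $\ell$, our surfaces acquire multiplication over $\Q^{\al}$ by the quaternion algebra $(-1,\ell)_\Q$. We show that the generic such surface descends to the Atkin--Lehner quotient of its moduli curve. The descent can be chosen so that $A^\vee[\ell]$ is a quadratic twist of $A[\ell]$, and monodromy then distinguishes the two modules.

One does not expect Theorem \ref{thm:surfaces} to hold for all primes. As noted in \cite[\S3.2]{FHV}, Coleman's conjecture on endomorphism rings and a theorem of R\'emond \cite[Th\'eor\`eme 1.1]{Remond} would leave only finitely many primes in each dimension. Our second result covers every $n>1$, in a dimension that grows slowly.

\begin{thm}\label{thm:all}
For each $\eps>0$ there is a constant $C_\eps$ with the following property. Let $n\in\Z_{>1}$, let $\ell$ be any prime divisor of $n$, and let
\[ g\geqslant C_\eps(\log\ell)^{3+\eps} \]
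be an integer. Then there are infinitely many pairwise geometrically non-isogenous abelian varieties $A$ of dimension $g$ over $\Q$ with $\End(A_{\Q^{\al}})=\Z$ and $\rhobar_{A,n}\not\simeq\rhobar_{A^\vee,n}$.
\end{thm}

To prove this, we attach a family of curves to a symmetric lattice polygon. When the area of the polar polygon vanishes modulo $\ell$, the Jacobians have a rational point of order $\ell$. The vanishing cycles then span a lattice of index divisible by $\ell$, and this lattice defines $A$. A sumset argument supplies suitable polygons of small area.

Let $\pi_{A,n}$ be the permutation representation underlying $\rhobar_{A,n}$. We also obtain an analogue, for all $n$, of the first assertion of \cite[Corollary 1.2.2]{FHV}.

\begin{cor}\label{cor:perm}
The abelian varieties in Theorem \ref{thm:all} can be chosen with $\pi_{A,n}\not\simeq\pi_{A^\vee,n}$.
\end{cor}

\subsection{Application}

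Flynn \cite{Flynn} and Lepr\'evost \cite{Leprevost} used functions with few zeros and poles to construct Jacobians over $\Q$ with torsion of order quadratic in the genus; see Sadek--Suluyer \cite{SS} for recent examples. Our torsion points rest on the same principle, with an unbounded number of functions.

\begin{cor}\label{cor:torsion}
For every prime $\ell$ and every $g\geqslant C_\eps(\log\ell)^{3+\eps}$, there are infinitely many curves of genus $g$ over $\Q$ whose Jacobians are geometrically simple, are pairwise geometrically non-isogenous, and have a rational point of order $\ell$.
\end{cor}

\subsection{Contents}

Section \ref{sec:surfaces} proves Theorem \ref{thm:surfaces}. Section \ref{sec:all} proves Theorem \ref{thm:all} and Corollary \ref{cor:torsion}; from section \ref{sec:surfaces} it uses only Lemma \ref{lem:isog}. Section \ref{sec:further} proves Corollary \ref{cor:perm} and describes the limits of both constructions.

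\section{Constructions and computations: surfaces}\label{sec:surfaces}

Throughout this section, $\ell$ is an odd prime. We construct one abelian surface over the function field of a curve, compare its $\ell$-torsion with that of its dual, and then specialize.

\subsection{Construction of the abelian surfaces}

Put $m=\ell$ if $\ell\equiv1\pmod4$ and $m=2\ell$ if $\ell\equiv3\pmod4$. Let $B$ be the indefinite quaternion algebra over $\Q$ with generators $i,j$ satisfying
\[ i^2=-1,\qquad j^2=m,\qquad ij=-ji. \]
It is split in the first case and has discriminant $2\ell$ in the second. Choose an order $O\supseteq\Z\langle i,j\rangle$ which is maximal at $2$ and equal to $\Z\langle i,j\rangle$ at every odd prime. Then $O$ has reduced discriminant $m$, so it is an Eichler order of level $\ell$ in the first case and a maximal order in the second.

The element $j$ normalizes $O$. This is clear at odd primes. At $2$, either $j$ is a unit or $O_2$ is the unique maximal order of a division algebra.

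Let $X$ be the coarse moduli space over $\Q$ of pairs $(A,\iota)$, where $A$ is an abelian surface and $\iota\colon O\to\End(A)$ makes each $T_pA$ free of rank one over $O_p$. In the first case $X$ is the modular curve $Y_0(\ell)$, an $\ell$-isogeny $E\to E'$ corresponding to $E\times E'$. In the second it is the Shimura curve of discriminant $2\ell$. In both, $X(\C)$ is the quotient of the upper half-plane by the group $O^1$ of units of reduced norm $1$; see \cite[Chapters 40 and 43]{Voight}. Composing $\iota$ with conjugation by $j$ gives the Atkin--Lehner involution $w_m$. Put
\[ X^+=X/\langle w_m\rangle,\qquad k=\Q(X^+),\qquad k'=\Q(X). \]
Let $\alpha,\beta\colon\Gal_k\to\{\pm1\}$ be the characters of $k'$ and $k(\sqrt m)$, respectively. Since $X$ is geometrically connected, $(\alpha,\beta)$ maps onto $\{\pm1\}^2$.

Dihedral Galois actions on quaternionic endomorphisms were studied by Dieulefait--Rotger \cite{DR} and Laga--Schembri--Shnidman--Voight \cite{LSSV}. We need one particular action, for which the obstruction to descent vanishes. The use of an eigenline and Hilbert's Theorem 90 below is akin to an argument of Poonen \cite[Proposition 3.1]{CFM}.

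\begin{prop}\label{prop:descent}
Let $(A,\iota)$ over $k^{\al}$ correspond to the generic point of $X$. Then $A$ has a model over $k$ for which each $\sigma\in\Gal_k$ acts on $\End(A_{k^{\al}})\otimes\Q=B$ by
\begin{equation}\label{eq:action}
i\mapsto\alpha(\sigma)i,\qquad j\mapsto\beta(\sigma)j.
\end{equation}
\end{prop}

\begin{proof}
The generic point is not a CM point, so $A$ has endomorphism algebra $B$ and the automorphisms of $(A,\iota)$ are $\pm1$. Let $\xi_\sigma$ be the automorphism \eqref{eq:action} of $O$. It is conjugation by the unit $1$ or $i$ if $\alpha(\sigma)=1$, and by $j$ or $ij$ if $\alpha(\sigma)=-1$. Hence
\[ ({}^\sigma\! A,{}^\sigma\iota)\simeq(A,\iota\circ\xi_\sigma)\qquad\text{for all }\sigma\in\Gal_k. \]
Regard these isomorphisms as $\sigma$-semilinear automorphisms $f$ of $A$ satisfying $fxf^{-1}=\xi_\sigma(x)$ for $x\in O$. They form a group $\mathcal E$, which is an extension
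\[ 1\to\{\pm1\}\to\mathcal E\to\Gal_k\to1. \]

Fix $\sqrt m\in k^{\al}$, and let $\mathcal L\subset\Lie A$ be the $\sqrt m$-eigenspace of $j$. It is a line, because $i$ exchanges the two eigenspaces. It is stable under $\mathcal E$: if $f$ lies over $\sigma$ and $t\in\mathcal L$, then
\[ jf(t)=\beta(\sigma)f(jt)=\beta(\sigma)\sigma(\sqrt m)f(t)=\sqrt m\,f(t). \]
The semilinear action of $\mathcal E$ on $\mathcal L^{\otimes2}$ factors through $\Gal_k$. It is continuous, since $(A,\iota)$ has a model over a finite extension of $k$. By Hilbert's Theorem 90 it has a nonzero fixed vector, which we write as $t\otimes t$.

Every element of $\mathcal E$ sends $t$ to $\pm t$, and $-1$ sends it to $-t$. So the stabilizer of $t$ maps isomorphically onto $\Gal_k$. On an open subgroup, this splitting agrees with the one given by a model over a finite extension. It is therefore a descent datum, and it is effective because $A$ is projective.
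\end{proof}

From now on $A$ denotes this surface over $k$. To specialize it we need rational points.

\begin{lem}\label{lem:points}
For each odd prime $\ell$ in Theorem \ref{thm:surfaces}, the set $X^+(\Q)$ is infinite.
\end{lem}

\begin{proof}
This is known, and we recall the data. Pass to projective models. The fixed points of $w_m$ have CM by $\Z[\sqrt{-m}]$, and their number is the class number $h=h(-4m)$ \cite{Ogg74,Ogg83}. Thus $g(X^+)=(2g(X)+2-h)/4$, with the following values.
\[
\begin{array}{c|ccccccccccc}
\ell&3&5&7&11&13&17&19&23&29&31&37\\ \hline
g(X)&0&0&1&0&0&1&2&1&2&3&2\\
h&2&2&4&2&2&4&6&4&6&8&2\\
g(X^+)&0&0&0&0&0&0&0&0&0&0&1
\end{array}
\]
\[
\begin{array}{c|ccccccccccc}
\ell&41&43&47&53&59&61&67&83&89&101&103\\ \hline
g(X)&3&4&3&4&4&4&6&6&7&8&9\\
h&8&10&8&6&6&6&14&10&12&14&20\\
g(X^+)&0&0&0&1&1&1&0&1&1&1&0
\end{array}
\]
Each quotient has a rational point. For $\ell\equiv1\pmod4$, take the cusp. For $\ell\equiv3\pmod4$, the curve $X$ has exactly two points with CM by $\Z[i]$. This pair is stable under Galois and under $w_m$, which fixes neither point, so its image is a rational point.

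This settles the cases of genus zero. The seven quotients of genus one are elliptic curves in the isogeny classes 37a, 53a, 118a, 61a, 166a, 89a, 101a, all of rank one; see Bars \cite[Theorem 4.3]{Bars}, Rotger \cite[Theorem 9]{Rotger}, and Cremona \cite{Cremona}.
\end{proof}

\subsection{Background on specialization}

Hilbert irreducibility fails over a base of genus one, but the following substitute is enough for us.

\begin{lem}\label{lem:special}
Let $Y$ be a smooth geometrically connected curve over $\Q$ with $Y(\Q)$ infinite. Let $Z\to Y$ be a connected finite \'etale Galois cover, with group $G$ and geometric Galois group $G^0\leqslant G$.
\begin{enumerate}
\item[(a)] If $Y$ has genus zero, then infinitely many $y\in Y(\Q)$ have decomposition group $G$.
\item[(b)] If $Y$ has genus one, then for all but finitely many $y\in Y(\Q)$ the decomposition group contains $[G^0,G^0]$.
\end{enumerate}
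\end{lem}

\begin{proof}
Part (a) is Hilbert's theorem. For (b), suppose that $H\leqslant G$ is a decomposition group for infinitely many $y$. Then $Z/H$ has infinitely many rational points. It is therefore geometrically connected and, by Faltings's theorem, of genus at most one. So over $\Q^{\al}$ the map $Z/H\to Y$ extends to an isogeny of elliptic curves, which is an abelian cover. Thus $H\cap G^0$ contains $[G^0,G^0]$.
\end{proof}

\begin{lem}\label{lem:isog}
Let $Y$ be a smooth geometrically connected variety over $\Q$, and let $\mathcal A\to Y$ be an abelian scheme whose monodromy over $Y(\C)$ is infinite. Then the fibers above any Zariski dense subset of $Y(\Q)$ lie in infinitely many geometric isogeny classes.
\end{lem}

\begin{proof}
Fix $A_0$ over $\Q$. If $A_1$ over $\Q$ is geometrically isogenous to $A_0$, then the two are isogenous over a number field of degree bounded in terms of $\dim A_0$ \cite{Silverberg}. By the isogeny theorem of Masser--W\"ustholz \cite{MW} (see also \cite[Th\'eor\`eme 1.4]{GR}), there is then an isogeny $A_0\to A_1$ of degree bounded in terms of $A_0$. So there are finitely many possibilities for $A_1$ over $\Q^{\al}$. Each has finitely many polarizations of a given degree, up to automorphism \cite{NN}.

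Now polarize $\mathcal A$. The points of $Y(\Q)$ with fiber in a given geometric isogeny class have finite image in the coarse moduli space. The moduli map is nonconstant because the monodromy is infinite, so these points lie in a proper closed subset of $Y$.
\end{proof}

\subsection{Computation of the Galois action on \texorpdfstring{$A$}{A}}

Put $R=\Z[i]/\ell\Z[i]$. Then $O/\ell O=R\oplus Rj$, with $j^2=0$ and $jz=\bar zj$ for $z\in R$. Choose a generator of $T_\ell A$ over $O_\ell$. This identifies $A[\ell]$ with $O/\ell O$, the endomorphisms acting on the left. Let
\[ G=\Gal\bigl(k'(\sqrt m,A[\ell])\,|\,k\bigr), \]
and let $G^0\leqslant G$ be the geometric Galois group.

\begin{lem}\label{lem:unipotent}
For each $z\in R$, some element of $[G^0,G^0]$ acts on $A[\ell]$ as right multiplication by $1+zj$.
\end{lem}

\begin{proof}
The pair $(A,\iota)$ is defined over $k'$, so it spreads out over a dense open subset of $X$. By the complex uniformization, the monodromy of this family acts on $H_1\simeq O$ through right multiplication by a subgroup of $O^1$ which surjects onto $O^1/\{\pm1\}$. By strong approximation \cite[Chapter 28]{Voight}, the group $O^1$ surjects onto the elements of reduced norm $1$ in $O/\ell O$. These include $i$ and all $1+zj$. Signs disappear in commutators, and
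\[ i(1+zj)i^{-1}(1+zj)^{-1}=1-2zj. \]
Since $\ell$ is odd, the lemma follows.
\end{proof}

\begin{prop}\label{prop:notwist}
Let $H\leqslant G$ contain $[G^0,G^0]$ and an element $\sigma$ with $\alpha(\sigma)=1$ and $\beta(\sigma)=-1$. Then $A[\ell]\not\simeq A[\ell]\otimes\beta$ as $H$-modules.
\end{prop}

\begin{proof}
Suppose that $\phi$ is a linear automorphism of $A[\ell]$ with $\phi h=\beta(h)h\phi$ for all $h\in H$. The character $\beta$ is trivial on $G^0$, so by Lemma \ref{lem:unipotent} the map $\phi$ commutes with right multiplication by each $zj$. Write $\phi(1)=c+c'j$ with $c,c'\in R$. Then
\[ \phi(zj)=\phi(1)zj=czj, \]
so $\phi$ acts on $Rj=jA[\ell]$ as left multiplication by $c$.

By \eqref{eq:action}, the element $\sigma$ preserves $jA[\ell]$ and commutes with left multiplication by $R$. Thus $\phi\sigma=\sigma\phi$ on $Rj$. We also have $\phi\sigma=-\sigma\phi$, a contradiction.
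\end{proof}

\subsection{Computation of the Galois action on \texorpdfstring{$A^\vee$}{the dual}}

\begin{prop}\label{prop:dual}
There is an isomorphism of $\Gal_k$-modules $T_\ell A^\vee\simeq T_\ell A\otimes\beta$.
\end{prop}

\begin{proof}
Choose a polarization of $A$ over $k$. Its Rosati involution is a positive involution of $B$. It therefore has the form $x^\dagger=\mu^{-1}\bar x\mu$ with $\mu^2\in\Q_{<0}$, and its $(-1)$-eigenspace is $\Q\mu$. This line is Galois stable, so by \eqref{eq:action} it is one of $\Q i$, $\Q j$, $\Q ij$. As $j^2=(ij)^2=m>0$, it is $\Q i$. Hence $\dagger$ fixes $j$ and $ij$.

Let $e$ be the Weil pairing of the polarization on $T=T_\ell A$. Let $t$ generate $T$ over $O_\ell$, and put $T_0=\Z_\ell[i]t$. Since $e$ is alternating, $e(t,xt)=0$ whenever $x^\dagger=x$. It follows that the decomposition $T=T_0\oplus jT_0$ is orthogonal. On the rank two lattice $T_0$, the pairing is $\ell^s$ times a perfect pairing for some $s$. Moreover $e(jx,jy)=m\,e(x,y)$. So the dual lattice of $T$ is
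\[ T^\#=\ell^{-s}(T_0\oplus m^{-1}jT_0)=\ell^{-s}j^{-1}T. \]
The polarization identifies $T^\#$ with $T_\ell A^\vee$ as a Galois module. Multiplication by $\ell^sj$ maps $T^\#$ isomorphically onto $T$, and $\sigma j=\beta(\sigma)j\sigma$ for all $\sigma\in\Gal_k$.
\end{proof}

\subsection{Proof of the first main result}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The case $\ell=2$ is in \cite{FHV}, so let $\ell$ be odd. Choose a dense open $Y\subseteq X^+$ over which $A$ extends to an abelian scheme and the cover with group $G$ is \'etale. By Lemma \ref{lem:points}, the set $Y(\Q)$ is infinite.

We claim that infinitely many $y\in Y(\Q)$ have a decomposition group $H$ as in Proposition \ref{prop:notwist}. In genus zero this follows from Lemma \ref{lem:special}(a). In genus one, Lemma \ref{lem:special}(b) gives $H\supseteq[G^0,G^0]$ for all but finitely many $y$. In this case $X$ has genus at least two, so $X(\Q(\sqrt m))$ is finite and we may discard its image. For the remaining $y$, the character $\alpha|_H$ is neither trivial nor equal to the nontrivial character $\beta|_H$. Hence $(\alpha,\beta)$ maps $H$ onto $\{\pm1\}^2$, which proves the claim.

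For these $y$, Propositions \ref{prop:notwist} and \ref{prop:dual} give $A_y[\ell]\not\simeq A_y^\vee[\ell]$, and so $\rhobar_{A_y,n}\not\simeq\rhobar_{A_y^\vee,n}$. The monodromy is infinite by the proof of Lemma \ref{lem:unipotent}. By Lemma \ref{lem:isog}, the surfaces $A_y$ lie in infinitely many geometric isogeny classes.

Finally, let $\ell\equiv3\pmod4$. Then $B$ is a division algebra, so $A_y$ is geometrically simple unless $y$ lies below a CM point. There are only finitely many CM points of degree at most two on $X$, and we discard their images.
\end{proof}

\section{Constructions and computations: arbitrary primes}\label{sec:all}

Now let $\ell$ be any prime. We first construct examples from lattice polygons that satisfy a congruence modulo $\ell$, and then find such polygons of small area.

\subsection{Construction of the curves}

Let $P\subset\R^2$ be a convex lattice polygon which is symmetric in both coordinate axes, with horizontal edges of length $a>0$ and vertical edges of length $b>0$. We call its other edges \emph{slanted}. Let $I(P)$ be its number of interior lattice points.

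List the vertices counterclockwise as $v_j$ for $j\in\Z/2r\Z$, with $v_0$ the left end of the bottom edge. Writing $\wedge$ for the determinant, put
\[ d_j=v_j-v_{j-1},\qquad p_j=\frac{d_j}{v_j\wedge d_j},\qquad \kappa_j=p_j\wedge p_{j+1}. \]
The $j$th edge lies on the line $\{v:v\wedge p_j=1\}$. In particular $v_j\wedge p_j=v_j\wedge p_{j+1}=1$, which gives
\begin{equation}\label{eq:polar}
p_j-p_{j+1}=\kappa_jv_j.
\end{equation}
Let $\kappa(P)$ be the sum of the $\kappa_j$ over the vertices $v_j$ in one quadrant. It does not depend on the quadrant, and it is half the area of the polar polygon. We say that $P$ is \emph{$\ell$-admissible} if
\[ p_j\in\Z_{(\ell)}^2\ \text{ for all }j\qquad\text{and}\qquad\kappa(P)\equiv0\pmod\ell. \]
For $w=(w_1,w_2)\in\Z^2$, write $\chi^w=x^{w_1}y^{w_2}$.

\begin{cons}\label{cons}
Let $P$ be $\ell$-admissible with $a,b\geqslant64$. Put
\[ a'=\lfloor(a-14)/3\rfloor\geqslant a/4,\qquad b'=\lfloor(b-14)/3\rfloor\geqslant b/4, \]
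and fix an integer $\mu$ with $0\leqslant\mu\leqslant a'b'$. For a polynomial $h(x,y)$ of bidegree at most $(a-2,b-2)$, define
\[ \Phi=\chi^{v_0}\prod_{\substack{1\leqslant j\leqslant r\\ d_j\text{ slanted}}}(1+\chi^{d_j}),\qquad R_h=(1+x^a)(1+y^b)+xyh,\qquad F_h=1+\Phi R_h. \]
Let $\Sigma=\{1,\dots,a'\}\times\{1,\dots,b'\}\subset\mathbb G_m^2(\Q)$, and put
\[ f_1=\prod_{s=1}^{a'}(x-s)^3,\qquad f_2=\prod_{s=1}^{b'}(y-s)^3. \]
The function $xy\Phi$ has no zero on $\Sigma$. By interpolation modulo $(f_1,f_2)$, we can therefore prescribe the $2$-jets of $F_h$ along $\Sigma$. Choose $h_0\in\Q[x,y]$ of bidegree at most $(3a'-1,3b'-1)$ so that $F_{h_0}$ has an ordinary node at $\mu$ points of $\Sigma$ and is nonzero at the others. Let $S$ be the affine space over $\Q$ of polynomials
\[ h=h_0+f_1h_1+f_2h_2,\qquad \deg h_1,\deg h_2\leqslant12. \]
Let $W$ be the projective toric surface of $P$, blown up at the $\mu$ chosen points. For $h\in S$, let $C_h\subset W$ be the strict transform of the closure of $\{F_h=0\}\subset\mathbb G_m^2$.
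\end{cons}

Let $U\subset W$ be the complement in $\mathbb G_m^2$ of $\Sigma\cup\{\Phi=0\}$.

\begin{lem}\label{lem:family}
The curves $C_h$ form a flat projective family over $S$ with the following properties.
\begin{enumerate}
\item[(a)] Every $C_h$ has finitely many points outside $U$, and is smooth at each of them.
\item[(b)] For every subscheme $\zeta\subset U_\C$ of length at most $13$, the map $h\mapsto F_h|_\zeta$ from $S(\C)$ to $H^0(\zeta,\mathcal O_\zeta)$ is surjective.
\item[(c)] The general $C_h$ is smooth and geometrically connected, of genus $I(P)-\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
By central symmetry, $P=v_0+\sum_{j=1}^r[0,d_j]$. So $P$ is the Newton polygon of $\Phi\cdot(1+x^a)(1+y^b)$. The remaining terms $1$ and $xyh\Phi$ of $F_h$ are supported in the interior of $P$. Thus, for every $h$, the part of $F_h$ on the $j$th edge is $\chi^{v_{j-1}}(1+\chi^{d_j})$. It follows that $C_h$ avoids the torus-fixed points and crosses the toric boundary transversally.

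On $\{\Phi=0\}$ we have $F_h=1$. Along $\Sigma$ the $2$-jet of $F_h$ is independent of $h$, so the blowup resolves each of the $\mu$ nodes. This proves (a). It also shows that all $C_h$ belong to one linear system of Cartier divisors, which gives flatness.

For (b), note that $xy\Phi$ is a unit on $U$ and that $f_1,f_2$ have no common zero there. Some linear combination of $f_1$ and $f_2$ is thus invertible on $\zeta$. Polynomials of degree at most $12$ surject onto the functions on $\zeta$, and (b) follows.

By (b), the linear system spanned by the $F_h$ is free of base points on $U$ and separates points there. So its general member is smooth and irreducible on $U$, by Bertini's theorems. Before the blowup the arithmetic genus is $I(P)$ \cite[\S4.4]{Fulton}. Together with (a), this gives (c).
\end{proof}

\subsection{A point of order \texorpdfstring{$\ell$}{l}}

Let $K=\Q(S)$, let $C$ be the generic curve of the family, and let $J$ be its Jacobian over $K$.

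\begin{prop}\label{prop:torsion}
The group $J(K)$ contains a point of order $\ell$.
\end{prop}

\begin{proof}
Define $e_j\in\{0,\dots,\ell-1\}$ by $e_1=0$ and $e_{j+1}\equiv e_j+\kappa_j\pmod\ell$. The vertices between a horizontal edge and the next vertical edge, or conversely, are those of one quadrant. By admissibility, $e_j=0$ on all four edges that are not slanted, and $e_{j+r}=e_j$ for all $j$.

Choose $w_0\in\Z^2$ with $w_0\equiv p_1\pmod\ell$, and put $w_j=w_{j-1}+e_jd_j$. Induction and \eqref{eq:polar} give
\begin{equation}\label{eq:w}
w_j\equiv e_jv_j+p_j\equiv e_{j+1}v_j+p_{j+1}\pmod\ell.
\end{equation}
Consider the Laurent polynomial
\[ u=\chi^{w_0}\prod_{j=1}^r(1+\chi^{d_j})^{e_j}. \]
Its Newton polygon has the segment $[w_{j-1},w_j]$ as its face in the direction of the $j$th edge of $P$. Since $\Phi R_h=-1$ on $C$, the zeros and poles of $u|_C$ lie on the toric boundary.

Let $q$ be a geometric point of $C$ on the boundary divisor of the $j$th edge. Then $\nu(w)=\ord_q\chi^w$ is an integral linear form whose minimum on $P$ is attained along that edge. In particular $\nu(p_j)=0$. If $\nu$ is minimal at a single vertex of the Newton polygon of a Laurent polynomial, then this minimum is the order of the polynomial at $q$.

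Suppose that the edge is slanted. The last remark applies to all factors of $\Phi R_h$ and of $u$ except $1+\chi^{\pm d_j}$. With $s=\ord_q(1+\chi^{d_j})$, we get
\[ 0=\ord_q(\Phi R_h)=\nu(v_j)+s,\qquad \ord_qu=\nu(w_j)+e_js. \]
If the edge is not slanted, then $e_j=0$ and $\ord_qu=\nu(w_j)$. In both cases, \eqref{eq:w} yields
\[ \ord_qu=\nu(w_j-e_jv_j)\equiv\nu(p_j)=0\pmod\ell. \]
Hence $\frac1\ell\ddiv(u|_C)$ defines a point of $J(K)[\ell]$.

It remains to show that this point is nonzero. The vertex $w_0$ of the Newton polygon of $u$ is not divisible by $\ell$, because $v_0\wedge w_0\equiv1\pmod\ell$. So $u$ is not an $\ell$th power in $\C(x,y)$, and the \'etale cover $z^\ell=u$ of $U_\C$ is irreducible. On this cover, the $F_h$ define a morphism with two-dimensional image. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the preimage of the generic curve is geometrically irreducible. Thus $u|_C$ is not an $\ell$th power over $K^{\al}$, as required.
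\end{proof}

\subsection{Computation of the Galois action on \texorpdfstring{$A$ and $A^\vee$}{A and its dual}}

Let $\Delta\subset S$ be the locus of singular curves. Fix a complex point $h\notin\Delta$ and put $H=H_1(C_h,\Z)$. Let $\Gamma$ be the image of $\pi_1((S\smallsetminus\Delta)(\C))$ acting on $H$. The next lemma adapts the classical arguments of Picard--Lefschetz theory \cite[Chapter 3]{Voisin} to our family.

\begin{lem}\label{lem:monodromy}
Let $\Lambda=\sum_{\gamma\in\Gamma}(\gamma-1)H$.
\begin{enumerate}
\item[(a)] We have $\Lambda=\sum_{\gamma\in\Gamma}(\gamma-1)\Lambda$.
\item[(b)] The index $[H:\Lambda]$ is finite and divisible by $\ell$.
\item[(c)] The group $\Gamma$ is infinite, and an endomorphism of $H\otimes\Q_\ell$ that commutes with a subgroup of finite index in $\Gamma$ is a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\C$. By Lemma \ref{lem:family}(a) and (b), the pairs $(h,q)$ with $C_h$ singular at $q$ form a bundle of affine spaces over $U$. So $\Delta$ is irreducible.

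By Lemma \ref{lem:family}(b) we may prescribe the $3$-jet of $F_h$ at a point $q\in U$, a condition of length $10$. A singularity at a second point imposes three further conditions, while that point moves in two dimensions. So a general $C_h$ with the prescribed jet is smooth away from $q$. In particular, there is a member whose only singularity is a node, and a member whose only singularity is an ordinary cusp. By the same lemma, the family is a versal deformation of these singularities.

Consequently $\Delta$ is an irreducible hypersurface whose general point corresponds to a curve with one node. Since $S(\C)$ is simply connected, the fundamental group of the complement is generated by meridians of $\Delta$, and these are all conjugate. Hence $\Gamma$ is generated by the transvections
\[ \tau_\delta(x)=x+\langle x,\delta\rangle\delta \]
in the vanishing cycles $\delta$, and these cycles form one $\Gamma$-orbit up to sign. The Milnor fiber of the cusp contains two vanishing cycles that meet once. By conjugacy, each vanishing cycle $\delta$ has a partner $\delta'$, also a vanishing cycle, with $\langle\delta',\delta\rangle=1$. Then $\delta=(\tau_\delta-1)\delta'$. So $\Lambda$ is the span of the vanishing cycles, and (a) holds.

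For (b), observe that the total space of the family is birational to a bundle of affine spaces over $U$, hence rational. A smooth compactification therefore has $H^1=0$. By Deligne's theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{Deligne}, its $H^1$ surjects onto $H^1(C_h,\Q)^\Gamma$. Thus $H^\Gamma=0$. The orthogonal complement of $\Lambda$ is fixed by $\Gamma$, so it vanishes and $\Lambda$ has finite index.

Proposition \ref{prop:torsion} provides a nonzero $\Gamma$-fixed vector $x\in H/\ell H$. Then $\langle x,\cdot\rangle$ is a nonzero $\Gamma$-invariant homomorphism $H\to\F_\ell$. It kills $\Lambda$, so $\ell$ divides the index.

For (c), each $\tau_\delta$ has infinite order. An endomorphism $\psi$ as in the statement commutes with some power $\tau_\delta^s$ with $s>0$, hence with $\tau_\delta-1=(\tau_\delta^s-1)/s$. So $\psi$ commutes with $\Gamma$ and has each $\delta$ as an eigenvector. The eigenvalue is independent of $\delta$ by conjugacy, and the $\delta$ span $H\otimes\Q_\ell$.
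\end{proof}

\begin{prop}\label{prop:examples}
In the setting of Construction \ref{cons}, there are infinitely many pairwise geometrically non-isogenous abelian varieties $A$ over $\Q$, of dimension $I(P)-\mu$, with the following properties.
\begin{enumerate}
\item[(a)] $\End(A_{\Q^{\al}})=\Z$.
\item[(b)] There is an isogeny over $\Q$ of $\ell$-power degree from $A$ to a Jacobian with a rational point of order $\ell$.
\item[(c)] Some subgroup of $\Gal_\Q$ fixes a nonzero point of $A[\ell]$ and no nonzero point of $A^\vee[\ell]$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $T_\ell J$ with $H\otimes\Z_\ell$. The image $\mathcal G$ of $\Gal_K$ contains the closure of $\Gamma$ as a normal subgroup, so it preserves $\Lambda\otimes\Z_\ell$. This lattice defines an abelian scheme $\mathcal A$ over $S\smallsetminus\Delta$, with an isogeny of $\ell$-power degree to the relative Jacobian and with $\mathcal A[\ell]=\Lambda/\ell\Lambda$.

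By Lemma \ref{lem:monodromy}(a), the module $\mathcal A[\ell]$ has no nonzero $\Gamma$-coinvariants. As $\Gamma$ acts trivially on roots of unity, the Weil pairing gives $\mathcal A^\vee[\ell]^\Gamma=0$. On the other hand, by Lemma \ref{lem:monodromy}(b) there is an $x\in H\smallsetminus\Lambda$ with $\ell x\in\Lambda$. The class of $\ell x$ in $\Lambda/\ell\Lambda$ is nonzero, and it is fixed by $\Gamma$ because $(\gamma-1)x\in\Lambda$. So $\mathcal A[\ell]^\Gamma\neq0$.

We now use Hilbert irreducibility for $\ell$-adic Lie extensions \cite[\S10.6]{Serre}: for all $h\in S(\Q)$ outside a thin set, the image of $\Gal_\Q$ on the Tate module of $\mathcal A_h$ is all of $\mathcal G$. For such $h$, property (c) holds with the preimage of $\Gamma$. A geometric endomorphism of $\mathcal A_h$ commutes with an open subgroup of $\mathcal G$, so Lemma \ref{lem:monodromy}(c) gives (a). Specializing Proposition \ref{prop:torsion} gives (b). These $h$ are Zariski dense, and Lemma \ref{lem:isog} finishes the proof.
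\end{proof}

\subsection{Admissible polygons of small area}

We will place the vertices of $P$ on a parabola. Admissibility then becomes a problem about sums of reciprocals of small integers modulo $\ell$, of the kind studied by Croot \cite{Croot}. We use two tools. The first is Ruzsa's form of Pl\"unnecke's inequality \cite{Ruzsa}; see also \cite[Theorem 1.2]{GMR}.

\begin{thm}[Ruzsa]\label{thm:ruzsa}
Let $E,B_1,\dots,B_D$ be finite nonempty subsets of an abelian group, and put $c_i=|E+B_i|/|E|$. Then some nonempty $E_0\subseteq E$ satisfies $|E_0+B_1+\dots+B_D|\leqslant c_1\cdots c_D|E_0|$.
\end{thm}

\begin{lem}\label{lem:fractions}
Let $n_1,\dots,n_s$ be pairwise coprime positive integers with product $\Pi$. For each integer $c$ with $0\leqslant c<\Pi$, there are integers $c_i$ with $0\leqslant c_i<2n_i$ and $s+c/\Pi=\sum_ic_i/n_i$.
\end{lem}

\begin{proof}
The Chinese remainder theorem gives $c/\Pi=\sum_ic_i'/n_i-s'$ with integers $0\leqslant c_i'<n_i$ and $0\leqslant s'<s$. Add $1$ to $s-s'$ of the fractions.
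\end{proof}

\begin{prop}\label{prop:polygon}
Let $\eps>0$. For every prime $\ell$ there is an $\ell$-admissible polygon $P$ with
\[ \area(P)\leqslant2ab\qquad\text{and}\qquad\area(P)\ll_\eps(\log\ell)^{3+\eps}. \]
\end{prop}

\begin{proof}
Use coordinates $(X,Y)$ on $\R^2$. For any $\ell$, the octagon
\[ |X|\leqslant4\ell+1,\qquad|Y|\leqslant4\ell-1,\qquad|X|+|Y|\leqslant8\ell-1 \]
has $\kappa=8\ell/((16\ell^2-1)(8\ell-1))$ and is $\ell$-admissible. It has $a=8\ell$ and $b=8\ell-4$, and its area is less than $64\ell^2\leqslant2ab$. We may therefore assume that $\eps<1$ and that $\ell$ is large in terms of $\eps$.

\emph{Step 1: polygons inscribed in a parabola.} Let $L$ be a positive integer with $3L<\ell$. Let $V\subseteq[2L,3L]$ be a set of integers containing both endpoints. Let $P_V$ be the polygon with vertices $(\pm i,\pm i(4L-i))$ for $i\in V$. It has $a=4L$ and $b=6L^2$, and its area is at most $48L^3=2ab$. The edges meeting the positive quadrant lie on the lines
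\[ Y=4L^2,\qquad X=3L,\qquad (i+i'-4L)X+Y=ii'\quad(i<i'\text{ consecutive in }V). \]
In particular, all $p_j$ are $\ell$-integral.

Let $z_0>\dots>z_f$ be the reciprocals of the elements of $V$. From these equations, the vertex belonging to $z_\nu$ contributes $z_\nu^2(z_{\nu-1}-z_{\nu+1})$ to $\kappa(P_V)$, where we set $z_{-1}=z_0$ and $z_{f+1}=0$. Summing gives
\[ \kappa(P_V)=\frac1{8L^3}-\sum_{i<i'\text{ consecutive}}\frac{i'-i}{(ii')^2}. \]
Hence, if $q(t-1)$ and $q(t+1)$ are consecutive in $V$, then inserting their midpoint $qt$ changes $\kappa(P_V)$ by
\begin{equation}\label{eq:theta}
\theta(q,t)=\frac{-2}{q^3(t^3-t)^2}.
\end{equation}

\emph{Step 2: choice of parameters.} Put
\[ \lambda=\log\log\ell,\qquad N=\lceil40\lambda\rceil,\qquad M=2\lceil(\log\ell)^{1+\eps/4}\rceil,\qquad L=NM/2. \]
Then $3L<\ell$ and $L^3\ll_\eps(\log\ell)^{3+\eps}$. Let $\cQ$ be the set of primes in $[N,6N/5]$, and let $\cT$ be the set of primes in $[M+1,5M/4-1]$. To $(q,t)\in\cQ\times\cT$ we attach the interval
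\[ [q(t-1),q(t+1)]\subseteq[2L,3L], \]
and we regard $\theta(q,t)$ as an element of $\F_\ell$. Further put
\[ Q=\prod_{q\in\cQ}q^3,\qquad s=\lceil\log\ell\rceil,\qquad D=2s\sum_{q\in\cQ}q^3,\qquad D'=\lceil D\log(2\log\ell)\rceil. \]
Then $D'|\cQ|\ll\lambda^6\log\ell$. The prime number theorem gives $Q=(\log\ell)^{24+o(1)}$ and $|\cT|\gg M/\log M$. So for large $\ell$,
\begin{equation}\label{eq:sizes}
Q>2t^6\ \text{ for all }t\in\cT,\qquad|\cT|\geqslant10D'|\cQ|+s.
\end{equation}

\emph{Step 3: covering $\F_\ell$ with repetitions.} Let $\cT'\subseteq\cT$ have $s$ elements. We claim that every element of $\F_\ell$ has the form
\begin{equation}\label{eq:cover}
\sum_{q\in\cQ,\ t\in\cT'}c_{q,t}\,\theta(q,t)\qquad\text{with integers }0\leqslant c_{q,t}<2q^3.
\end{equation}
The product of the primes in $\cT'$ exceeds $\ell$ and is prime to $\ell$. By Lemma \ref{lem:fractions}, the sums $\sum_{t\in\cT'}c_t/t$ with $0\leqslant c_t<2t$ therefore take every value in $\F_\ell$. Given such $c_t$, we have $c_tt(t^2-1)^2<Q$ by \eqref{eq:sizes}. A second application of Lemma \ref{lem:fractions} gives
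\[ |\cQ|+\frac{c_tt(t^2-1)^2}{Q}=\sum_{q\in\cQ}\frac{c_{q,t}}{q^3}\qquad\text{with }0\leqslant c_{q,t}<2q^3. \]
With these coefficients, the sum in \eqref{eq:cover} equals
\[ -2|\cQ|\sum_{t\in\cT'}\frac1{(t^3-t)^2}-\frac2Q\sum_{t\in\cT'}\frac{c_t}t. \]
The first term does not depend on the $c_t$, and the claim follows.

Thus $\F_\ell$ is a sum of $D$ sets of the form $\{0,\theta(q,t)\}$ with $t\in\cT'$. By Theorem \ref{thm:ruzsa}, for every nonempty $E\subseteq\F_\ell$ some pair $(q,t)\in\cQ\times\cT'$ satisfies
\begin{equation}\label{eq:growth}
|E+\{0,\theta(q,t)\}|\geqslant(\ell/|E|)^{1/D}\,|E|.
\end{equation}

\emph{Step 4: covering $\F_\ell$ with disjoint intervals.} We now choose $2D'$ pairs $(q,t)$, one at a time, with pairwise disjoint intervals. A chosen interval has length at most $12N/5$. For each fixed $q\in\cQ$, it therefore meets the interval of $(q,t)$ for at most five values of $t$. By \eqref{eq:sizes}, at every stage there is a set $\cT'$ of size $s$ such that all pairs in $\cQ\times\cT'$ are still available.

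Start with $E=\{0\}$. At each stage choose an available pair satisfying \eqref{eq:growth}, and replace $E$ by $E+\{0,\theta(q,t)\}$. After $D'$ stages,
\[ \log(\ell/|E|)\leqslant(1-1/D)^{D'}\log\ell\leqslant1/2, \]
so $|E|>\ell/2$. Starting again from $\{0\}$, another $D'$ stages produce a set $E'$ with $|E'|>\ell/2$. Then $E+E'=\F_\ell$. So every element of $\F_\ell$ is a subset sum of the $2D'$ chosen values $\theta(q,t)$.

Let $V_0$ consist of $2L$, $3L$, and the endpoints of the chosen intervals. Select a subset of the chosen pairs whose values sum to $-\kappa(P_{V_0})$, and add the corresponding midpoints to $V_0$ to form $V$. By \eqref{eq:theta}, we have $\kappa(P_V)\equiv0\pmod\ell$.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{thm:all} and Corollary \ref{cor:torsion}]
Take $P$ from Proposition \ref{prop:polygon}. For each integer $c\geqslant128$ prime to $\ell$, the dilate $cP$ is $\ell$-admissible. Applied to $cP$, Construction \ref{cons} allows every number of nodes $\mu$ up to
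\[ c^2ab/16\geqslant c^2\area(P)/32\geqslant4c\area(P). \]
By Pick's formula, $I(cP)-I((c-2)P)\leqslant4c\area(P)$. So we obtain every genus between $I((c-2)P)$ and $I(cP)$. Of any two consecutive integers, one is prime to $\ell$. Hence we obtain every genus $g\geqslant I(128P)$, and
\[ I(128P)\leqslant128^2\area(P)\ll_\eps(\log\ell)^{3+\eps}. \]
Now apply Proposition \ref{prop:examples}. Property (c) gives $A[\ell]\not\simeq A^\vee[\ell]$, and hence $\rhobar_{A,n}\not\simeq\rhobar_{A^\vee,n}$. With (a), this proves the theorem. Properties (a) and (b) prove the corollary.
\end{proof}

\section{Further analysis and discussion}\label{sec:further}

\subsection{Associated permutation representations}

\begin{proof}[Proof of Corollary \ref{cor:perm}]
Let $A$ be as in Proposition \ref{prop:examples}, and write $n=\ell^en'$ with $\ell\nmid n'$. By property (b), the variety $A$ has a polarization of $\ell$-power degree, so $A[n']\simeq A^\vee[n']$. The subgroup in property (c) fixes more than one point of $A[\ell^e]$ and exactly one point of $A^\vee[\ell^e]$. It therefore has different numbers of fixed points on $A[n]$ and $A^\vee[n]$.
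\end{proof}

\subsection{Final remarks}

We have not determined the set of primes for which self-duality can fail on a surface over $\Q$, nor proved that this set is finite. The smallest prime missing from Theorem \ref{thm:surfaces} is $71$. Further primes require a different family: by the classifications of curves with infinitely many quadratic points in \cite{Bars,Rotger}, the set $X^+(\Q)$ is finite for every odd prime outside our list.

We also do not claim that the dimension in Theorem \ref{thm:all} is the smallest possible. The exponent $3$ is, however, optimal in Proposition \ref{prop:polygon}. Up to affine unimodular equivalence, there are $\exp(O(T^{1/3}))$ convex lattice polygons of area at most $T$ \cite{BP}. For each symmetric one, the numerator of the positive rational number $\kappa(P)$ has at most $T^{O(1)}$ prime factors. So if every prime up to $x$ has an admissible polygon of area at most $T$, then $T\gg(\log x)^3$.

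\begin{thebibliography}{LSSV23}

\bibitem[BP92]{BP}
I.~B\'ar\'any and J.~Pach, \emph{On the number of convex lattice polygons}, Combin.\ Probab.\ Comput.\ \textbf{1} (1992), 295--302.

\bibitem[Bar99]{Bars}
F.~Bars, \emph{Bielliptic modular curves}, J.\ Number Theory \textbf{76} (1999), 154--165.

\bibitem[CFM24]{CFM}
A.~Cowan, S.~Frengley, and K.~Martin, \emph{Generic models for genus 2 curves with real multiplication}, 2024, \texttt{arXiv:2403.03191}.

\bibitem[Cre97]{Cremona}
J.~E.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[Cro99]{Croot}
E.~S.~Croot III, \emph{On some questions of Erd\H{o}s and Graham about Egyptian fractions}, Mathematika \textbf{46} (1999), 359--372.

\bibitem[Del71]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ.\ Math.\ IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DR04]{DR}
L.~V.~Dieulefait and V.~Rotger, \emph{The arithmetic of QM-abelian surfaces through their Galois representations}, J.\ Algebra \textbf{281} (2004), 124--143.

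\bibitem[Fly91]{Flynn}
E.~V.~Flynn, \emph{Sequences of rational torsions on abelian varieties}, Invent.\ Math.\ \textbf{106} (1991), 433--442.

\bibitem[FHV23]{FHV}
S.~Frei, K.~Honigs, and J.~Voight, \emph{On abelian varieties whose torsion is not self-dual}, 2023, \texttt{arXiv:2309.00531}.

\bibitem[Ful93]{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Ann.\ of Math.\ Stud., vol.~131, Princeton University Press, 1993.

\bibitem[GR14]{GR}
\'E.~Gaudron and G.~R\'emond, \emph{Polarisations et isog\'enies}, Duke Math.\ J.\ \textbf{163} (2014), 2057--2108.

\bibitem[GMR08]{GMR}
K.~Gyarmati, M.~Matolcsi, and I.~Z.~Ruzsa, \emph{Pl\"unnecke's inequality for different summands}, 2008, \texttt{arXiv:0810.1488}.

\bibitem[How01]{Howe}
E.~W.~Howe, \emph{Isogeny classes of abelian varieties with no principal polarizations}, Moduli of abelian varieties, Progr.\ Math., vol.~195, Birkh\"auser, 2001, 203--216.

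\bibitem[Jou83]{Jouanolou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr.\ Math., vol.~42, Birkh\"auser, 1983.

\bibitem[LSSV23]{LSSV}
J.~Laga, C.~Schembri, A.~Shnidman, and J.~Voight, \emph{Rational torsion points on abelian surfaces with quaternionic multiplication}, 2023, \texttt{arXiv:2308.15193}.

\bibitem[Lep92]{Leprevost}
F.~Lepr\'evost, \emph{Torsion sur des familles de courbes de genre $g$}, Manuscripta Math.\ \textbf{75} (1992), 303--326.

\bibitem[MW95]{MW}
D.~W.~Masser and G.~W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ.\ Math.\ IH\'ES \textbf{81} (1995), 5--24.

\bibitem[NN81]{NN}
M.~S.~Narasimhan and M.~V.~Nori, \emph{Polarisations on an abelian variety}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ \textbf{90} (1981), 125--128.

\bibitem[Ogg74]{Ogg74}
A.~P.~Ogg, \emph{Hyperelliptic modular curves}, Bull.\ Soc.\ Math.\ France \textbf{102} (1974), 449--462.

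\bibitem[Ogg83]{Ogg83}
A.~P.~Ogg, \emph{Real points on Shimura curves}, Arithmetic and geometry, Vol.~I, Progr.\ Math., vol.~35, Birkh\"auser, 1983, 277--307.

\bibitem[R\'em18]{Remond}
G.~R\'emond, \emph{Conjectures uniformes sur les vari\'et\'es ab\'eliennes}, Q.\ J.\ Math.\ \textbf{69} (2018), 459--486.

\bibitem[Rot02]{Rotger}
V.~Rotger, \emph{On the group of automorphisms of Shimura curves and applications}, Compositio Math.\ \textbf{132} (2002), 229--241.

\bibitem[Ruz89]{Ruzsa}
I.~Z.~Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser.~A \textbf{3} (1989), 97--109.

\bibitem[SS24]{SS}
M.~Sadek and H.~Suluyer, \emph{Quadratic torsion orders on Jacobian varieties}, 2024, \texttt{arXiv:2410.14455}.

\bibitem[Ser97]{Serre}
J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Sil92]{Silverberg}
A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J.\ Pure Appl.\ Algebra \textbf{77} (1992), 253--262.

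\bibitem[Voi21]{Voight}
J.~Voight, \emph{Quaternion algebras}, Grad.\ Texts in Math., vol.~288, Springer, 2021.

\bibitem[Voi03]{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
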